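\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\title{A short proof of the decomposition theorem\\ for a tree with four edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Subdividing one edge of $K_{1,3}$ gives a tree $Y$ with four edges.
Bar\'at and Gerbner showed that every $191$-edge-connected graph of size divisible by $4$ decomposes into copies of $Y$.
We give a short proof of this theorem, with $55$ in place of $191$.
Apart from Euler tours, the only result we quote is the tree-packing theorem of Nash-Williams and Tutte.
A small change in the proof lowers the constant to $36$.
\end{abstract}

MSC: 05C40, 05C70

\section{Introduction}

Graphs are finite and simple, and have at least two vertices. Multigraphs may have parallel edges.
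The {\it size} of a graph is its number of edges, and a {\it $2$-path} is a path of size $2$.
For a partition $(A,B)$ of $V(G)$, the spanning subgraph formed by the edges between $A$ and $B$ is $G[A,B]$.
A {\it $T$-decomposition} of $G$ is a partition of $E(G)$ into copies of $T$.

Bar\'at and Thomassen \cite{bt} conjectured that, for a fixed tree $T$, large edge-connectivity forces a $T$-decomposition whenever $|E(T)|$ divides $|E(G)|$.
Paths and stars were the first trees to be treated.
The next was the tree $Y$ with degree sequence $(1,1,1,2,3)$, for which Bar\'at and Gerbner \cite{bg} obtained the following

\begin{theorem}\label{old}
Every $191$-edge-connected graph of size divisible by $4$ has a $Y$-decomposition.
\end{theorem}

Their proof removes copies of $Y$ until the graph is bipartite.
Two more rounds of removals make the degrees in one class first even and then divisible by $4$, and a $3$-path-decomposition taken from \cite{ct3} finishes the work.
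Both rounds and the last step depend on the spanning trees of small degree found by Ellingham, Nam and Voss \cite{env}.

More general results followed.
Thomassen \cite{bistars} settled the conjecture for a family of bistars containing $Y$, and Merker \cite{merker} for all trees of diameter at most $4$.
Bensmail, Harutyunyan, Le, Merker and Thomass\'e \cite{bhlmt} proved it in full.
Hasanvand \cite{has} gave bounds linear in the size of the tree, in general under an extra degree or girth condition.
All of these rest on the theorem on orientations modulo $k$ that solved the weak $3$-flow conjecture \cite{weak,ltwz}.

In Section~\ref{main} we prove Theorem~\ref{old} in the following stronger form.

\medskip
\noindent{\bf Theorem} {\it Every $55$-edge-connected graph of size divisible by $4$ has a $Y$-decomposition.}
\medskip

The proof needs no reduction to bipartite graphs, no spanning trees of small degree and no orientations modulo $k$ for $k>2$.
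It starts from Figure~\ref{fig}.
Call the edge of $Y$ joining the two non-leaves {\it central}, and orient $Y$ as shown.
The ends of the central edge have outdegree $2$, and the leaves have outdegree $0$.
So any $Y$-decomposition gives an orientation of $G$ and a subgraph $H$ of central edges such that $d^+(v)=2d_H(v)$ for every vertex $v$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.8pt}]
\node[v] (d) at (0,0) {};
\node[v] (b) at (1.5,0) {};
\node[v] (c) at (3,0) {};
\node[v] (p) at (4.3,0.6) {};
\node[v] (q) at (4.3,-0.6) {};
\draw[->] (b)--(d);
\draw[->,line width=1.6pt] (b)--(c);
\draw[->] (c)--(p);
\draw[->] (c)--(q);
\end{tikzpicture}
\end{center}
\caption{An orientation of $Y$, with the central edge in bold}
\label{fig}
\end{figure}

We go the other way, in three steps.

\noindent 1. Decompose $G$ into directed $2$-paths. Their first edges form a graph $F$ with $d_F(v)=d^+(v)$.\\
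2. Reverse some of the paths to make $F$ Eulerian, and let $H$ consist of every second edge of an Euler tour.\\
3. Attach the other edges of $G$ to those of $H$ as pendant edges, avoiding triangles.

Several ingredients have earlier sources.
Bar\'at and Gerbner \cite{bg} also correct parities along spanning Eulerian subgraphs.
Thomassen \cite{bistars} and Merker \cite[Lemma 4.1]{merker} control degrees by orienting an auxiliary graph whose edges stand for $2$-paths.
For regular graphs, El-Zanati et al.\ \cite{elz} build bistars from a $2$-factor of central edges and an Eulerian orientation.
Exchanges of pendant edges like those in Section~\ref{leaves} appear in \cite{akbari} and in \cite[Proposition 6.1]{merker}.
The simplification here comes from solving $d^+=2d_H$ on the whole graph at once, by steps 1 and 2.

We quote the theorem of Nash-Williams \cite{nw} and Tutte \cite{tu}.

\begin{theorem}\label{nwt}
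A graph has $k$ edge-disjoint spanning trees if and only if, for every partition of its vertices into $p$ parts, at least $k(p-1)$ edges join different parts.
In particular, every $2k$-edge-connected graph has $k$ such trees.
\end{theorem}

We also use four standard facts, whose short proofs we include.
For (ii), (iii) and (iv), see Kotzig \cite{kotzig}, Jaeger \cite{jaeger} and Thomassen \cite{ct4}, respectively.

\begin{lem}\label{std}
{\rm (i)} If $S$ is a set of an even number of vertices in a connected multigraph, then there is an edge set $J$ whose vertices of odd degree are exactly those of $S$.\\
{\rm (ii)} A connected graph of even size decomposes into $2$-paths.\\
{\rm (iii)} The union of two edge-disjoint spanning trees contains a closed trail through all vertices.\\
{\rm (iv)} Let $(A,B)$ maximise the size of $G[A,B]$, and let $U\subseteq V(G)$. Then at least half of the edges of $G$ leaving $U$ lie in $G[A,B]$.
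\end{lem}

\begin{proof}
(i) Join the vertices of $S$ in pairs by paths, and take the symmetric difference of the paths.

(ii) Orient the graph arbitrarily, and let $S$ be the set of vertices of odd outdegree; $|S|$ is even.
Reverse the edges of the set $J$ from (i), and pair up the outgoing edges at each vertex.

(iii) Apply (i) to the second tree, with $S$ the set of vertices of odd degree in the first.
Adding $J$ to the first tree gives a connected spanning subgraph with even degrees.

(iv) Otherwise, moving each vertex of $U$ to the opposite class would enlarge $G[A,B]$.
\end{proof}

\section{Attaching the leaves}\label{leaves}

We begin with step 3. Below, $d^+(v)$ is the outdegree of $v$ in $G$, and $d_H(v)=d_H^+(v)+d_H^-(v)$ is the total degree of $v$ in $H$.

\begin{lem}\label{attach}
Suppose a graph $G$ has an orientation and a spanning subgraph $H$ such that $d^+(v)=2d_H(v)\ge 6$ for every vertex $v$.
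Then $G$ has a $Y$-decomposition.
\end{lem}

\begin{proof}
The number of edges outside $H$ that leave a vertex $v$ is
\[
2d_H(v)-d^+_H(v)=d^+_H(v)+2d^-_H(v).
\]
Hence we can partition the heads of these edges into sets $L(v,u)$, one for each neighbour $u$ of $v$ in $H$, where $|L(v,u)|=1$ if $vu$ is directed towards $u$, and $|L(v,u)|=2$ otherwise.
An {\it assignment} is a choice of such a partition at every vertex.

Group each edge $uv$ of $H$ with the edges from $u$ to $L(u,v)$ and from $v$ to $L(v,u)$.
These groups partition $E(G)$.
Since $G$ is simple, the group of $uv$ is a copy of $Y$ unless $L(u,v)$ and $L(v,u)$ meet.
If they do, we call $uv$ {\it bad}. The two sets then share exactly one vertex, as one of them is a singleton.

Call an assignment {\it optimal} if it has as few bad edges as possible, and suppose that this number is positive.
Choose an optimal assignment, a vertex $x$ and a path $v_0v_1\dots v_k$ in $H$ such that
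\begin{equation}\label{chain}
x\in L(v_i,v_{i+1})\ \text{ for } 0\le i<k,\qquad\text{and}\qquad x\in L(v_k,v_{k-1}),
\end{equation}
with $k\ge1$ as large as possible. A choice exists, because a bad edge satisfies \eqref{chain} with $k=1$.
Put $u=v_{k-1}$ and $v=v_k$, so that $L(u,v)\cap L(v,u)=\{x\}$.

As $d_H(v)\ge3$, the sets $L(v,w)$ with $w\ne u$ contain at least two vertices in total, and none of these is $x$.
The set $L(u,v)$ has at most one vertex besides $x$.
So there are $w\ne u$ and $y\in L(v,w)\setminus L(u,v)$.
Exchange $x$ and $y$ between $L(v,u)$ and $L(v,w)$.
Now $uv$ is not bad, and the only other edge of $H$ affected is $vw$.
By optimality, $vw$ was not bad before and is bad now.
Thus the new assignment is optimal, and $x\in L(w,v)$.

For $i\le k-2$, the only set at $v_i$ that contains $x$ is $L(v_i,v_{i+1})$, and $v_{i+1}\ne v$. Hence $w\ne v_i$.
Therefore $v_0\dots v_kw$ is a path. It satisfies \eqref{chain} in the new assignment, contrary to the choice of $k$.
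\end{proof}

\section{Proof of the main theorem}\label{main}

It remains to carry out steps 1 and 2.

\begin{theorem}\label{new}
Every $55$-edge-connected graph $G$ of size divisible by $4$ has a $Y$-decomposition.
\end{theorem}

\begin{proof}
Let $(A,B)$ maximise the size of $G[A,B]$.
By Lemma~\ref{std}(iv), $G[A,B]$ is $28$-edge-connected, so by Theorem~\ref{nwt} it has edge-disjoint spanning trees $T_1,\dots,T_{14}$.
We decompose $G$ into $2$-paths of four types.

\begin{enumerate}
\item[(a)] Fix a vertex $r$. For $1\le i\le4$, direct $T_i$ away from $r$ and $T_{i+4}$ towards $r$.
At each $v\ne r$, the edge of $T_i$ entering $v$ and the edge of $T_{i+4}$ leaving $v$ form a directed $2$-path.
The first edges of these paths make up $T_1\cup\dots\cup T_4$.

\item[(b)] By Lemma~\ref{std}(iii), $T_9\cup T_{10}$ contains a closed trail through all vertices. It alternates between $A$ and $B$.
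Cut it at every visit to $A$, obtaining $2$-paths with both ends in $A$.
Likewise cut such a trail in $T_{11}\cup T_{12}$ at every visit to $B$.
Every vertex of $G$ is the middle vertex of a path of this type.

\item[(c)] If $G$ has an edge inside $A$ or inside $B$, take one such edge together with an adjacent edge of $T_{13}$.
This single $2$-path has one end in $A$ and the other in $B$.

\item[(d)] An even number of edges remain, and they include those of $T_{14}$.
Decompose them into $2$-paths by Lemma~\ref{std}(ii).
\end{enumerate}

Give each path of type (b), (c) or (d) either of its two directions. This orients $G$.
Let $F$ be the spanning subgraph formed by the first edges of all the paths, so $|E(F)|=|E(G)|/2$ is even.
A directed $2$-path adds $1$ to both $d_F$ and $d^+$ at its first two vertices, and nothing at its last.
Also, $F$ contains $T_1,\dots,T_4$, and at each vertex a further edge from a path of type (b).
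So, whichever directions were chosen,
\begin{equation}\label{deg}
F \text{ is connected, and }\ d^+(v)=d_F(v)\ge5\ \text{ for every vertex } v.
\end{equation}

Next we make the degrees of $F$ even.
Reversing a path $uvw$ replaces the edge $uv$ of $F$ by $wv$, so it changes the parity of $d_F$ at $u$ and $w$ only.
Let $X$ be the multigraph on $V(G)$ that has, for each path of type (b) or (c), an edge joining the ends of that path.
By (b), both $A$ and $B$ induce connected subgraphs of $X$.

Let $S$ be the set of vertices of odd degree in $F$.
We claim that every component of $X$ contains an even number of them.
If there is a path of type (c), then $X$ is connected and the claim is clear.
Otherwise $G=G[A,B]$, and the components of $X$ are $A$ and $B$.
The degrees of $F$ then sum to the even number $|E(F)|$ on each of $A$ and $B$, and the claim follows again.
Apply Lemma~\ref{std}(i) in each component of $X$, and reverse the paths that correspond to the edges of $J$.
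Now all degrees of $F$ are even, and \eqref{deg} still holds.

Thus $F$ has an Euler tour, and its length is even.
Let $H$ consist of every second edge of the tour.
Then $2d_H(v)=d_F(v)=d^+(v)$ for every $v$.
This number is even and at least $5$, hence at least $6$, and Lemma~\ref{attach} gives a $Y$-decomposition.
\end{proof}

\section*{Discussion}

We took all the trees from $G[A,B]$ for convenience.
Without doing so, the same proof shows that {\it every graph of size divisible by $4$ with $18$ edge-disjoint spanning trees has a $Y$-decomposition}.
In particular, edge-connectivity $36$ is enough. Two changes are needed.

First, let $G_0$ be the union of eight of the trees, and let $(A,B)$ maximise the size of $G_0[A,B]$.
For a partition of the vertices into $p$ parts, at least $8(p-1)$ edges of $G_0$ join different parts.
Summing Lemma~\ref{std}(iv) over the parts, we see that at least $4(p-1)$ of them lie in $G_0[A,B]$.
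So $G_0[A,B]$ has four edge-disjoint spanning trees, which serve as $T_9,\dots,T_{12}$.
(This form of the maximum cut argument can be found in \cite{has}.)
The other ten trees of $G$ serve as $T_1,\dots,T_8,T_{13},T_{14}$.

Second, if $G$ has an edge $e$ inside $A$ or $B$, number these ten trees so that none except possibly $T_{13}$ contains $e$.
The connected graph $T_{13}\cup\{e\}$ has an edge inside a class and an edge between the classes.
Hence it has two adjacent edges, one of each kind, and we use them in (c).
The rest of the proof is unchanged.

As noted in \cite{bg}, edge-connectivity $3$ does not suffice, because of the wheel with four spokes.
The best constant in Theorem~\ref{old} therefore lies between $4$ and $36$.

\end{document}
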